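\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,xspace}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\cl}{cl}
\newcommand{\EP}{Erd\H os--P\'osa\xspace}
\newcommand{\MDHP}{\textsc{Maximum Disjoint $\cH$-Paths}\xspace}
\newcommand{\GT}{\textsc{Grid Tiling}\xspace}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Find:} #3\end{minipage}}\end{center}}

\title{A short proof of the dichotomy for maximum disjoint path problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
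\maketitle

\begin{abstract}
In \MDHP, one looks for $k$ vertex-disjoint paths in a graph $G$, each joining two terminals that are adjacent in a demand graph $H\in\cH$. Marx and Wollan proved that, for a hereditary class $\cH$, this problem is fixed-parameter tractable if $\cH$ omits some matching and some skew biclique, and is W[1]-hard otherwise. We give a short proof of their theorem in three steps.
\begin{itemize}
\item If a matching is excluded, then a flow computation that repeatedly shrinks a hitting set proves the \EP property.
\item If a skew biclique is excluded as well, then one reduction rule and one search tree bound the number of terminals that have to be considered.
\item Hardness follows from a single gadget, a grid with two rows. It holds for planar graphs, even if treewidth is an additional parameter.
\end{itemize}
The first step takes polynomial time. As a consequence, for classes excluding a matching, the number of paths that can be found in polynomial time improves from $\Omega(\log\log \mathrm{OPT})$ to $\Omega(\log \mathrm{OPT})$.
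\end{abstract}

\section{Introduction}

When the endpoints of $k$ disjoint paths are prescribed, finding the paths is fixed-parameter tractable (FPT) with parameter $k$.

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{thm:RS}
Given an $n$-vertex graph and $k$ pairs of vertices, one can find vertex-disjoint paths joining the pairs, or decide that there are none, in time $f(k)\cdot n^{O(1)}$ for a computable function $f$.
\end{theorem}

Marx and Wollan \cite{MW} asked what happens if the pairs may be chosen from a long list. The list is described by a \emph{demand graph} $H$ on a set $T$ of \emph{terminals} of the \emph{supply graph} $G$. A path of $G$ is \emph{valid} if its two ends are adjacent in $H$. Every class $\cH$ of graphs gives a problem, which we parameterize by $k$.

\problem{\MDHP}{A graph $G$, a set $T\subseteq V(G)$, a graph $H\in\cH$ with $V(H)=T$, and an integer $k$.}{$k$ vertex-disjoint valid paths.}

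Two families of demand graphs govern its complexity. The \emph{matching} $M_r$ consists of $r$ disjoint edges. The \emph{skew biclique} $S_r$ has vertices $a_1,\dots,a_r,b_1,\dots,b_r$ and edges $a_ib_j$ for $i\le j$. A class is \emph{hereditary} if it contains all induced subgraphs of its members.

\medskip\noindent\textbf{Our results.}
We give a new proof of the main theorem of \cite{MW}. The original proof is the only other one that we know of.

\begin{theorem}[Main theorem; Marx and Wollan \cite{MW}]\label{thm:main}
For a hereditary class $\cH$, the problem \MDHP is FPT if $M_r,S_r\notin\cH$ for some $r\ge1$, and is \textup{W[1]}-hard if there is no such $r$.
\end{theorem}

The other parts of their classification come out of the same proof. Call a vertex set that meets every valid path a \emph{hitting set}. The first step is a packing and covering theorem in the style of Erd\H os and P\'osa \cite{EP}.

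\begin{theorem}[\EP property in polynomial time]\label{thm:EP}
If $H$ has no induced $M_r$, then one can find either $k$ vertex-disjoint valid paths or a hitting set of size $2^{O(k+r)}$, in time polynomial in $|V(G)|$, $k$ and $r$.
\end{theorem}

The same bound on the size is obtained in \cite{MW} in time $2^{2^{O(k+r)}}|V(G)|^{O(1)}$, which leads to an algorithm finding $\Omega(\log\log\mathrm{OPT})$ paths. Here $\mathrm{OPT}$ is the maximum number of vertex-disjoint valid paths. The better running time removes one logarithm.

\begin{corollary}[Approximation]\label{cor:approx}
If a hereditary class $\cH$ omits some matching, then for demand graphs in $\cH$ one can find $\Omega(\log\mathrm{OPT})$ vertex-disjoint valid paths in polynomial time.
\end{corollary}

We also prove hardness in the strong form given in \cite{MW}.

\begin{theorem}[Hardness]\label{thm:hard}
If a hereditary class $\cH$ contains all skew bicliques or all matchings, then \MDHP is \textup{W[1]}-hard on planar supply graphs, parameterized by $k$ together with the treewidth of $G$.
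\end{theorem}

The algorithmic half of Theorem~\ref{thm:main} is Theorem~\ref{thm:alg} below. The other half follows from Theorem~\ref{thm:hard}, since a hereditary class containing $M_r$ or $S_r$ for every $r$ contains all matchings or all skew bicliques.

\medskip\noindent\textbf{Our techniques.}
We keep the plan of Marx and Wollan: find a small hitting set $Z$, use it to bound the number of terminals, and apply Theorem~\ref{thm:RS}. Our two applications of Ramsey's theorem are also essentially theirs. No result of \cite{MW} is assumed, however. Besides Theorem~\ref{thm:RS}, we quote only the theorems of Menger and Ramsey, Perfect's theorem that linkable sets form a matroid, and the hardness of \GT.

To find $Z$, the proof in \cite{MW} grows a highly connected set of terminals, using important separators and an uncrossing argument for tight separations. We instead start with any hitting set and measure connectivity \emph{towards that set}. This needs only flows, and a failure to find the paths lets us shrink the hitting set or split the instance. The idea that a minimum hitting set must be well connected is familiar from the work of Reed, Robertson, Seymour and Thomas \cite{RRST} on directed cycles.

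To bound the number of terminals, \cite{MW} handles cliques of $H$ with Gallai's theorem, computes representative sets for each type of partial solution in each component of $G-Z$, and then reduces the number of components by a separate marking procedure. We use a variant of their search tree for representative sets, which they trace to Monien \cite{Monien}, but we apply it to all components at once. We also treat ``adjacent in $G$ to a given vertex of $Z$'' and ``adjacent in $H$ to a given terminal'' as constraints of the same kind. This removes both the types and the separate marking procedure. The depth of the tree is bounded by the length of what Fabia\'nski et al.\ \cite{FPST} call a semi-ladder (with edges and non-edges exchanged). Cliques are removed by a flower rule of the kind used in kernelization, for example in \cite{Thomasse}. The rerouting behind this rule also occurs in the clique argument of \cite{MW}.

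Our reduction combines two ideas from \cite{MW}. Their reduction for matchings forces a consistent choice by a cycle of inequalities, and their selector gadget for skew bicliques squeezes a forced path between two others. We observe that one two-row grid with a forced path is enough to run the first argument with skew demands. It replaces the selector gadget, the ten-row routing grid, and the positive and negative gadgets built from them.

\medskip\noindent\textbf{Notation.}
\emph{Disjoint} always means vertex-disjoint, and a \emph{solution} is a set of $k$ disjoint valid paths. Paths may pass through terminals. An \emph{$A$--$B$ path} is any path from a vertex of $A$ to a vertex of $B$, possibly a single vertex. Vertices deleted from $G$ are deleted from $T$ and $H$ too, so excluded induced subgraphs remain excluded. We write $[m]=\{1,\dots,m\}$. The letter $f$ stands for a computable function that may change between statements. In Sections~\ref{sec:EP} and~\ref{sec:alg}, $n=|V(G)|$.

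\section{Excluding induced matchings: shrinking a hitting set}\label{sec:EP}

This section proves Theorem~\ref{thm:EP}. We first recall two classical tools.

\begin{theorem}[Menger \cite{Menger}, Perfect \cite{Perfect}]\label{thm:menger}
Fix $Z\subseteq V(G)$. For $U\subseteq V(G)$, let $\rho(U)$ be the maximum number of disjoint $U$--$Z$ paths. Then $\rho(U)$ is the minimum size of a set meeting all $U$--$Z$ paths, and $\rho$ is the rank function of a matroid on $V(G)$.
\end{theorem}

The paths and the set can be found by a maximum flow computation. Hence the closure $\cl(U)=\{v:\rho(U\cup\{v\})=\rho(U)\}$ can be computed in polynomial time. As in every matroid, the closure is monotone, $U\subseteq\cl(U)$, and $\rho(\cl(U))=\rho(U)$.

A sequence $a_1b_1,\dots,a_mb_m$ of disjoint edges of $H$ is \emph{homogeneous} if, for each of the four choices of letters $x,y\in\{a,b\}$, the pair $x_iy_j$ is an edge for all $i<j$ or for no $i<j$. Let $R(m)=16^{16m}$.

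\begin{lemma}[Ramsey's theorem for matchings]\label{lem:ramsey}
Every sequence of $R(m)$ disjoint edges $a_ib_i$ has a homogeneous subsequence of length $m$, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Color each pair $i<j$ by recording which of $a_ia_j$, $a_ib_j$, $b_ia_j$, $b_ib_j$ are edges. There are $c=16$ colors, and the usual greedy proof of Ramsey's theorem finds $m$ indices with all pairs of one color among any $c^{cm}$ indices.
\end{proof}

\begin{lemma}[Shrink or split]\label{lem:shrink}
Suppose that $H$ has no induced $M_r$. Let $k\ge1$ and $h=R(4k+r)$. Given a hitting set $Z$ with $|Z|\ge 2h$, we can find in polynomial time
\begin{enumerate}
\item a solution, or
\item a hitting set smaller than $Z$, or
\item a partition $(V_1,X,V_2)$ of $V(G)$ such that $|X|<k$, no edge of $G$ joins $V_1$ to $V_2$, and both $G[V_1]$ and $G[V_2]$ contain a valid path.
\end{enumerate}
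\end{lemma}
\begin{proof}
Consider the matroid of Theorem~\ref{thm:menger} for the set $Z$. Start with $U=\emptyset$. As long as possible, but at most $h$ times, choose an edge of $H$ with both ends outside $\cl(U)$ and add its ends to $U$.

Suppose that fewer than $h$ edges are chosen. Then every edge of $H$ has an end in $\cl(U)$. Since $\rho(\cl(U))\le|U|<2h$, there is a set $Y$ of fewer than $2h$ vertices meeting all $\cl(U)$--$Z$ paths. Every valid path has an end in $\cl(U)$ and a vertex in $Z$, so it meets $Y$. This is outcome~2.

Suppose now that $h$ edges are chosen. They are disjoint. Moreover, a set containing at most one end of each of them is independent in the matroid: in the order of choice, each of its elements lies outside the closure of the previous ones. Take a homogeneous subsequence $a_1b_1,a_2b_2,\dots$ of length $4k+r$. It is not an induced matching, so there are letters $x,y\in\{a,b\}$ such that $x_iy_j\in E(H)$ for all $i<j$. Put
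\[
A_1=\{x_1,\dots,x_{2k}\},\qquad A_2=\{y_{2k+1},\dots,y_{4k}\}.
\]
Then $\rho(A_1)=\rho(A_2)=2k$, and every $A_1$--$A_2$ path is valid. By Menger's theorem, we find either a solution or a set $X$ of fewer than $k$ vertices meeting all $A_1$--$A_2$ paths.

In the second case, let $V_1$ be the union of the components of $G-X$ that meet $A_1$, and let $V_2$ be the union of the other components. Then $A_i\setminus X\subseteq V_i$ for $i=1,2$. Among $2k$ disjoint $A_i$--$Z$ paths, more than $k$ avoid $X$ and thus lie in $V_i$. Therefore $|Z\cap V_i|>|X|$. If $G[V_i]$ has no valid path for some $i$, then $(Z\setminus V_i)\cup X$ is a hitting set smaller than $Z$. Otherwise we have outcome~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
Let $h_k=R(4k+r)$. We find, recursively, a solution or a hitting set of size at most $3^kh_k=2^{O(k+r)}$. For $k=0$, the empty set is a solution. For $k\ge1$, start with the hitting set $Z=T$ and shrink it by Lemma~\ref{lem:shrink} for as long as possible. We are done if a solution appears or if $|Z|$ drops below $2h_k$.

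Otherwise we reach outcome~3, and we recurse on $G[V_1]$ and $G[V_2]$ with parameter $k-1$. If one side returns $k-1$ disjoint valid paths, we add a valid path from the other side. If both return hitting sets, their union together with $X$ is a hitting set of $G$ of size at most $2\cdot3^{k-1}h_{k-1}+k\le3^kh_k$.

The two recursive calls work on disjoint nonempty vertex sets, so there are $O(n)$ calls in total. Each of them applies Lemma~\ref{lem:shrink} at most $n$ times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Run the algorithm for $k=1,2,\dots$ until it returns a hitting set. At that point $\mathrm{OPT}\le2^{O(k+r)}$, where $r$ is a constant. Output the $k-1$ paths of the previous run. If $k=1$, output one valid path, if there is one.
\end{proof}

\section{Excluding skew bicliques as well: the FPT algorithm}\label{sec:alg}

\begin{theorem}[Main algorithm]\label{thm:alg}
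If $H$ has no induced $M_r$ and no induced $S_r$, then we can find a solution, or decide that there is none, in time $f(k,r)\cdot n^{O(1)}$.
\end{theorem}

Throughout this section, $Z$ is a hitting set, $z=|Z|$, and a \emph{component} is a component of $G-Z$. We use two simple facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} No edge of $H$ has both ends in the same component.
\item\label{F2} Deleting $Z$ breaks any set of disjoint valid paths into at most $2z$ subpaths. In particular, the paths meet at most $2z$ components.
\end{enumerate}
The first holds because a component contains no valid path. The second holds because a path with $j\ge1$ vertices in $Z$ breaks into at most $j+1\le2j$ subpaths. The algorithm rests on the following two lemmas.

\begin{lemma}[Flower rule]\label{lem:flower}
Suppose that $k\ge1$ and every component has a neighbor in $Z$. In polynomial time, we can either
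\begin{itemize}
\item find $v\in Z$ such that any $k-1$ disjoint valid paths of $G-v$ can be extended, in polynomial time, to a solution in $G$, or
\item conclude that every clique of $H$ has at most $4z^2$ vertices.
\end{itemize}
\end{lemma}

\begin{lemma}[Few terminals suffice]\label{lem:few}
Suppose that $H$ has no induced $M_r$, no induced $S_r$, and no clique with more than $4z^2$ vertices. In time $f(z,r)\cdot n^{O(1)}$, we can find a set $T^*\subseteq T$ of size at most $f(z,r)$ such that, if there is a solution, then there is one with all ends in $T^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Theorem~\ref{thm:EP} gives a solution or a hitting set $Z$ of size $2^{O(k+r)}$. Delete the components that have no neighbor in $Z$, as no valid path meets them, and apply Lemma~\ref{lem:flower}. If it returns a vertex $v$, then $G$ has $k$ disjoint valid paths if and only if $G-v$ has $k-1$ of them. In this case we repeat the step with $G-v$, $Z\setminus\{v\}$ and $k-1$, stopping if $k$ reaches $0$. Once the cliques of $H$ are small, we apply Lemma~\ref{lem:few} and run the algorithm of Theorem~\ref{thm:RS} on every set of $k$ disjoint edges of $H[T^*]$.
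\end{proof}

\subsection{Bounding the cliques}

\begin{proof}[Proof of Lemma~\ref{lem:flower}]
A \emph{petal} at $v\in Z$ is a valid path whose only vertex in $Z$ is $v$. It meets at most two components. For each $v\in Z$, greedily construct a maximal family of petals at $v$, no two of which meet the same component. Each greedy step is a search for a valid path in the graph obtained by deleting $Z\setminus\{v\}$ and the components already used.

Suppose that the family at some $v$ has at least $2z$ petals. By \ref{F2}, applied to $G-v$ and $Z\setminus\{v\}$, any $k-1$ disjoint valid paths of $G-v$ meet fewer than $2z$ components. Some petal is therefore disjoint from them, and we return $v$.

Otherwise, let $K$ be a clique of $H$. For each $v\in Z$, the family at $v$ meets at most $4z-2$ components. At most one further component adjacent to $v$ meets $K$, since two of them would give a new petal. Thus at most $z(4z-1)$ components meet $K$. By \ref{F1}, each contains only one vertex of $K$, so $|K|\le z(4z-1)+z=4z^2$.
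\end{proof}

\subsection{Representative sets of pieces}

Assume from now on the hypotheses of Lemma~\ref{lem:few}. We want to replace the part of a solution that lies in one component. Every end of a new subpath must then be attached to the rest of the solution, either by an edge of $G$ to a vertex of $Z$ or by an edge of $H$ to a terminal. In both cases, it must belong to a prescribed member of the family of neighborhoods
\[
\cN=\{N_G(v):v\in Z\}\cup\{N_H(t):t\in T\}.
\]
The next lemma is the only place where the absence of skew bicliques is used.

\begin{lemma}[Semi-ladders are short]\label{lem:semi}
Let $m=r+4z^2+1$ and $\ell=z+3R(m)$. There are no vertices $a_1,\dots,a_\ell$ and sets $N_1,\dots,N_\ell\in\cN$ such that $a_i\in N_i$ for all $i$ and $a_i\notin N_j$ for all $i<j$.
\end{lemma}
\begin{proof}
Suppose that they exist. The conditions imply that the $a_i$ are distinct and that the $N_i$ are distinct. After discarding at most $z$ indices, we have $N_i=N_H(b_i)$ for distinct terminals $b_i$. Each edge $a_ib_i$ of $H$ meets at most two of the others, so we can greedily select $R(m)$ disjoint ones. Keeping their order, we pass to a homogeneous subsequence of length $m$.

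For $i<j$, the pair $a_ib_j$ is not an edge, by assumption. Neither is $a_ia_j$ or $b_ib_j$, as $H$ has no clique of size $m$. So the subsequence induces $S_m$ if the pairs $b_ia_j$ with $i<j$ are edges, and it induces $M_m$ if they are not. Both are excluded.
\end{proof}

A \emph{$p$-piece} is a sequence of $p$ disjoint paths, all in the same component. Its \emph{ends} are $a_1,\dots,a_{2p}$, where the $i$-th path runs from $a_{2i-1}$ to $a_{2i}$; these two may coincide. The piece \emph{fits} $(N_1,\dots,N_{2p})\in\cN^{2p}$ if $a_j\in N_j$ for all $j$. It \emph{avoids} a set $\cC$ of components if its component is not in $\cC$.

\begin{lemma}[Representative pieces]\label{lem:rep}
For each $p\in[2z]$, we can compute in time $f(z,r)\cdot n^{O(1)}$ a set $\cF_p$ of at most $f(z,r)$ $p$-pieces with the following property. Let $(N_1,\dots,N_{2p})\in\cN^{2p}$, and let $\cC$ be a set of at most $2z$ components. If some $p$-piece fits $(N_1,\dots,N_{2p})$ and avoids $\cC$, then so does some member of $\cF_p$.
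\end{lemma}
\begin{proof}
We build a search tree. Each node carries families $\cN_1,\dots,\cN_{2p}\subseteq\cN$ and a set $\cD$ of components. At the root, all $\cN_j$ equal $\cN$ and $\cD$ is empty.

At each node, we search for a $p$-piece that avoids $\cD$ and whose ends satisfy $a_j\in\bigcup\cN_j$ for all $j$. To do so, we try every component $C\notin\cD$. We add to $C$ new vertices $u_1,\dots,u_{2p}$, join $u_j$ to the vertices of $C$ in $\bigcup\cN_j$, and apply Theorem~\ref{thm:RS} to the pairs $(u_{2i-1},u_{2i})$. If there is no such piece, or if $|\cD|>2z$, the node is a leaf. Otherwise we put one such piece into $\cF_p$ and create $2p+1$ children, each differing from the node in one respect:
\begin{itemize}
\item in child $0$, the component of the piece is added to $\cD$;
\item in child $j\in[2p]$, all sets containing $a_j$ are removed from $\cN_j$.
\end{itemize}

Consider a path from the root. It moves to child $0$ at most $2z+1$ times. Fix $j\in[2p]$. Whenever the path moves to child $j$, record the current vertex $a_j$ and a member of the current $\cN_j$ that contains it. No set recorded later contains this vertex, so by Lemma~\ref{lem:semi} there are fewer than $\ell$ such moves. The tree thus has depth at most $2p\ell+2z+1$, which bounds both $|\cF_p|$ and the running time.

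Now suppose that some $p$-piece fits $(N_1,\dots,N_{2p})$ and avoids $\cC$. Call a node \emph{consistent} if $\cD\subseteq\cC$ and $N_j\in\cN_j$ for all $j$. The root is consistent, so there is a deepest consistent node. At this node $|\cD|\le2z$, and the given piece shows that the search succeeds. Consider the piece that the node put into $\cF_p$. It avoids $\cC$, as otherwise child $0$ would be consistent. It satisfies $a_j\in N_j$ for every $j$, as otherwise child $j$ would be consistent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Let $T^*$ consist of the terminals that lie in $Z$ or are ends of pieces in $\cF_1,\dots,\cF_{2z}$. Choose a solution with as few ends outside $T^*$ as possible, and suppose that it has such an end. This end lies in a component $C$. By \ref{F2}, the maximal subpaths of the solution in $C$ form a $p$-piece with $p\le2z$, and the set $\cC$ of the other components met by the solution has size at most $2z$.

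For each end $a_j$ of the piece, follow its path of the solution out of the subpath, on the side of $a_j$. (A one-vertex subpath has two sides, one for each of its two indices.)
\begin{itemize}
\item If the path continues, then its next vertex $b_j$ lies in $Z$. Let $N_j=N_G(b_j)$.
\item If the path stops, let $b_j$ be its other end, and let $N_j=N_H(b_j)$. By \ref{F1}, $b_j\notin C$.
\end{itemize}
The piece fits $(N_1,\dots,N_{2p})$ and avoids $\cC$, so the same is true of some piece in $\cF_p$. Replace the $i$-th path of the old piece by the $i$-th path of the new one, for every $i\in[p]$.

The part of the solution outside $C$ is unchanged, and it includes every $b_j$. The new piece is disjoint from this part because it avoids $\cC$. Since the new piece fits $(N_1,\dots,N_{2p})$, we again get $k$ paths of $G$ whose ends are adjacent in $H$. Every end that was in $C$ has been replaced by a vertex of $T^*$, and the other ends are unchanged. This contradicts the choice of the solution.
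\end{proof}

\section{Hardness: skew bicliques}\label{sec:skew}

We now prove Theorem~\ref{thm:hard} for classes containing all skew bicliques. The reduction is from the following problem, which is W[1]-hard with parameter $k$ \cite[Chapter~14]{Book}.

\problem{\GT}{A $k\times k$ array of cells, each with a nonempty set of pairs from $[n]\times[n]$.}{One pair from each cell, such that horizontally adjacent cells agree in the first coordinate and vertically adjacent cells agree in the second.}

By repeating pairs, we may assume that each cell has a list of exactly $m=n^2$ pairs.

As in \cite{MW}, we describe the demands by numbers. Every terminal will be red or blue and will have an integer weight. Two terminals are adjacent in $H$ if \emph{their colors differ and the sum of their weights is nonnegative}.

\begin{lemma}[Weighted demands]\label{lem:weights}
Such a graph $H$ is an induced subgraph of $S_{|T|}$, up to isomorphism.
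\end{lemma}
\begin{proof}
Give a terminal of weight $w$ the key $-w$ if it is red and the key $w$ if it is blue. Sort the terminals by increasing key, with red before blue in case of ties. A red and a blue terminal are adjacent exactly when the red one comes first. Map the $i$-th terminal to $a_i$ if it is red and to $b_i$ if it is blue.
\end{proof}

\subsection{The construction}

Let $N=3m+1$ and $W=n+m+1$. A \emph{strip} is a grid with an upper row $p_1\dots p_N$, a lower row $q_1\dots q_N$, and rungs $p_jq_j$ for $j\in[N]$; see Figure~\ref{fig:strip}. It has a color and \emph{values} $x_1,\dots,x_m$ between $-n$ and $n$. Its terminals are the following, where $c$ ranges over $[m]$:
\[
\begin{array}{l|ccccc}
\text{terminal}& p_{3c-2}& p_{3c-1}& q_{3c+1}& q_1& p_N\\\hline
\text{weight}& n+c& x_c& -(n+c)& W& -W
\end{array}
\]
All of them have the color of the strip, except $p_N$, which has the opposite color.

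\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=1.1cm,
 lab/.style={font=\footnotesize,fill=white,inner sep=1pt},
 hub/.style={draw,rectangle,fill=white,inner sep=3pt}]
\draw[gray] (1,0)--(10,0) (1,1)--(10,1);
\foreach \j in {1,...,10} \draw[gray] (\j,0)--(\j,1);
\draw[gray] (2,1)--(5,2.6)--(8,1);
\draw[line width=1.8pt] (1,0)--(6,0)--(6,1)--(10,1);
\draw[line width=1.8pt,dashed] (0,0.5)--(1,1)--(4,1);
\draw[line width=1.8pt,dashed] (7,0)--(10,0)--(11,0.5);
\draw[line width=1.8pt,dashed] (5,1)--(5,2.6);
\foreach \j in {1,...,10} {\fill (\j,0) circle (1.6pt); \fill (\j,1) circle (1.6pt);}
\foreach \j in {1,2,4,5,7,8} \fill (\j,1) circle (3.2pt);
\foreach \j in {1,4,7,10} \fill (\j,0) circle (3.2pt);
\draw[fill=white,thick] (10,1) circle (3.2pt);
\node[hub] at (0,0.5) {}; \node[hub] at (11,0.5) {}; \node[hub] at (5,2.6) {};
\node[lab] at (1,1.35) {$n+1$}; \node[lab] at (1.9,1.35) {$x_1$};
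\node[lab] at (4,1.35) {$n+2$}; \node[lab] at (5.3,1.35) {$x_2$};
\node[lab] at (6.8,1.3) {$n+3$}; \node[lab] at (8.1,1.35) {$x_3$};
\node[lab] at (10,1.35) {$-W$};
\node[lab] at (1,-0.35) {$W$}; \node[lab] at (4,-0.35) {$-(n+1)$};
\node[lab] at (7,-0.35) {$-(n+2)$}; \node[lab] at (10,-0.35) {$-(n+3)$};
\end{tikzpicture}
\caption{A strip with three values, its two ring hubs (left and right), and its link hub (top). The solid thick path is the fence. The dashed paths are the legs for the choice $c=2$.}\label{fig:strip}
\end{figure}

Draw each cell as a square, and place two strips along each of its four sides. The upper rows face outwards and the column numbers increase clockwise. In clockwise order, the first strip on each side is red and the second is blue, so the colors alternate around the cell. For a strip on the left or right side, $x_c$ is the first coordinate of the $c$-th pair of the cell if the strip is red, and the negative of this coordinate if it is blue. On the top and bottom sides, we use the second coordinate in the same way.

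We connect the strips by \emph{hubs}, which are not terminals.
\begin{itemize}
\item For each strip, a \emph{ring hub} is adjacent to its vertex $q_N$ and to the vertex $p_1$ of the next strip of the same cell in clockwise order.
\item Two adjacent cells have two pairs of strips facing each other. For each pair, a \emph{link hub} is adjacent to all vertices $p_{3c-1}$, $c\in[m]$, of both strips.
\end{itemize}
Adjacent cells traverse their common side in opposite directions, so facing strips have opposite colors. Thus every hub joins one red strip and one blue strip.

This defines $G$, and the drawing shows that it is planar. Let $Z$ consist of all hubs and the vertex $p_N$ of every strip. We ask for
\[
k'=|Z|=16k^2+4k(k-1)
\]
paths. Deleting the hubs leaves disjoint strips, so $G$ has treewidth at most $k'+2$. The construction takes polynomial time, and $H\in\cH$ by Lemma~\ref{lem:weights}. It remains to prove that the two instances are equivalent.

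\subsection{Correctness of the reduction}

\begin{lemma}[Equivalence]\label{lem:equiv}
The \GT instance is solvable if and only if $G$ has $k'$ disjoint valid paths.
\end{lemma}
\begin{proof}
Suppose that the \GT instance is solvable. If a cell uses its $c$-th pair, partition each of its strips into the four paths
\[
q_1\dots q_{3c}\,p_{3c}\dots p_N,\qquad p_1\dots p_{3c-2},\qquad q_{3c+1}\dots q_N,\qquad p_{3c-1}.
\]
The first is valid. Each ring hub joins a path of the third kind to one of the second kind, giving a path whose ends have weights $-(n+c)$ and $n+c$. Each link hub joins two paths of the fourth kind, whose weights sum to zero because the two cells agree in the relevant coordinate. In both cases the ends have different colors. We obtain one valid path for each vertex of $Z$, and these paths are disjoint.

Conversely, suppose that there are $k'$ disjoint valid paths. In each component of $G-Z$, all terminals have the same color, so $Z$ is a hitting set. As $k'=|Z|$, each path contains exactly one vertex of $Z$, and each vertex of $Z$ is on a path.

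\emph{Fences.} Consider the path containing the vertex $p_N$ of a strip. It contains no hub, so it stays in the strip. Its ends have different colors, so one of them is $p_N$. The other has weight at least $W$ and must be $q_1$. We call this path the \emph{fence} of the strip. It meets every column $\{p_j,q_j\}$. Hence the other paths never occupy both vertices of a column, and in particular they use no rung.

\emph{Legs.} Deleting a hub from its path leaves two subpaths, which we call \emph{legs}. Each leg lies in one row of one strip and ends at a terminal other than $q_1$ and $p_N$. The two terminals have different colors, so the hub has one leg in each of the two strips that it joins.

\emph{Each cell makes one choice.} Number the strips of a cell clockwise by $s\in\mathbb Z/8\mathbb Z$, and consider the ring hub between strips $s$ and $s+1$. Its leg in strip $s$ lies in the lower row, so it is $q_{3d_s+1}\dots q_N$ for some $d_s\in[m]$ and ends at weight $-(n+d_s)$. Its leg in strip $s+1$ lies in the upper row and ends at weight at least $n+d_s>n$. It is therefore $p_1\dots p_{3c_{s+1}-2}$ for some $c_{s+1}\ge d_s$. The two ring legs in strip $s$ have no common column, so $3c_s-2<3d_s+1$, that is, $c_s\le d_s$. Thus
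\[
c_s\le d_s\le c_{s+1}\qquad\text{for all }s\in\mathbb Z/8\mathbb Z,
\]
and all these numbers have a common value $c$. Let the cell choose its $c$-th pair.

\emph{Adjacent cells agree.} In each strip of the cell, a ring leg occupies $p_1,\dots,p_{3c-2}$. The other ring leg occupies $q_{3c+1},\dots,q_N$, so the fence occupies $p_{3c+1},\dots,p_N$. The leg of a link hub lies in the upper row, hence within $\{p_{3c-1},p_{3c}\}$, and so it ends at $p_{3c-1}$. Now let $x$ and $x'$ be the relevant coordinates of the pairs chosen by two adjacent cells. The paths through their two link hubs give $x-x'\ge0$ and $x'-x\ge0$. Hence $x=x'$, and the chosen pairs solve the \GT instance.
\end{proof}

\section{Hardness: matchings}

The remaining case of Theorem~\ref{thm:hard} follows from a short reduction given in \cite{MW}, which we repeat. Take the instance of Section~\ref{sec:skew}. For each demand edge $st$, attach a new leaf to $s$ and a new leaf to $t$ in $G$. Make the new leaves the only terminals, with one demand edge for each such pair of leaves. The demand graph is now a matching. Adding or removing the leaves at the ends of the paths turns a solution of either instance into a solution of the other. Planarity and the bound on the treewidth are preserved. This completes the proofs of Theorems~\ref{thm:hard} and~\ref{thm:main}.

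Finally, we recall the standard example, also given in \cite{MW}, showing that Theorem~\ref{thm:EP} fails for classes containing all matchings. In the $n\times n$ grid with $n\ge2$, let the demand edges join the top vertex of column $i$ to the bottom vertex of column $n+1-i$, for $i\in[n]$. By planarity, any two valid paths intersect. On the other hand, a set of fewer than $n/2$ vertices misses some row and, for some $i$, both of the columns $i$ and $n+1-i$. It therefore misses a valid path.

\end{document}
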